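# Exact low-frequency law of hysteresis in ultrathin Blume–Capel films

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hysteresis loop area $A$ of a spin-1 Blume–Capel film with Metropolis dynamics is determined analytically for long field periods $\tau$. For an $N\times N\times L$ film with ordinary or enhanced surfaces and $N\ge(\ln\tau)^4$, we prove that
$$A\sim \frac{Tw^2}{2L\,\ln[\tau\min(\tau,N)^2]},$$
where $w$ is the equilibrium Wulff constant of the film. The law holds at every temperature below the Curie point at which there is no latent heat, hence with at most countably many exceptions. The main step is the exact exponential rate of the metastable lifetime at fixed temperature, previously known for the planar Ising model.

## 1. Introduction

A magnetic film in an oscillating field dissipates, in each cycle, an energy equal to the area of its hysteresis loop. Measurements on ultrathin films are commonly fitted by a power of the frequency [2]. Yüksel [1] simulated Blume–Capel films of three to five layers with a modified surface exchange. That work reported a low-frequency power law for both ordinary and enhanced surfaces.

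Droplet theory suggests a different limit. Thomas and Dhar [3] argued that the area of a two-dimensional Ising magnet decays as $1/\ln\tau$. Sides, Rikvold and Novotny [4] worked out the single-droplet and multi-droplet regimes and explained how effective power laws arise. These calculations assume classical nucleation theory.

On the rigorous side, Schonmann [5] found the order of the logarithm of the Ising lifetime in a weak constant field at low temperature. Schonmann and Shlosman [6] obtained its exact constant on the square lattice at all subcritical temperatures, using planar contours and duality. Bodineau, Graham and Wouts [7] gave upper bounds for dilute models, also in higher dimensions. The sharp results we know for non-planar lattices [8] or for the Blume–Capel model [9] concern the limit $T\to0$. Rigorous results on dynamic loops exist for mean-field dynamics [10]. We know of no proof of the logarithmic law with its coefficient, even for one Ising layer, and of no sharp fixed-temperature lifetime for a multilayer.

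Both are proved here. The scheme of nucleation, growth and restricted ensembles is that of [5,6]. The equilibrium part follows the $L^1$ theory of Wulff shapes [11]. In place of the coarse graining available for bulk lattices [12], we combine an argument of Lebowitz and Pfister [13] with reflection positivity. Planarity is replaced by an entropy comparison along lines, used together with the censoring method [14].

Section 2 defines the model and collects standard tools. Section 3 states and proves the results, and Section 4 summarizes them.

## 2. Formulation

We take the Hamiltonian of [1],
$$\mathcal H=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-D\sum_iS_i^2-h(t)\sum_iS_i,\qquad S_i\in\{-1,0,1\},\tag{1}$$
on an $N\times N\times L$ lattice that is periodic in the plane. The coupling is $J_s>0$ within the two surface layers and $J_b>0$ elsewhere. We allow any $D\ge0$; Ref. [1] has $D=0$. At rate one, each spin proposes one of its two other values and accepts it by the Metropolis rule. This is the continuous-time counterpart of the sequential updating in [1].

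For $h(t)=h_0\sin(2\pi t/\tau)$ there is a unique periodic state. Let $m_\uparrow(h)$ and $m_\downarrow(h)=-m_\uparrow(-h)$ be its mean magnetizations per spin in rising and falling field. Then
$$A=\int_{-h_0}^{h_0}(m_\downarrow-m_\uparrow)\,dh.\tag{2}$$

We put $\beta=1/T$ and measure fields by $b=\beta h$. Regions are planar and carry all $L$ layers, and $s_x$ is the total spin of column $x$. The zero-field plus and minus states are $\mu^\pm$. The spontaneous moment $M=Lm^*=\mu^+(s_x)$ is positive below the Curie temperature $T_c$ of the film. We write $H_X(\nu|\mu)$ for the relative entropy of the marginals on $X$. Positive constants $c,C$ may change from line to line.

**Ising representation.** Write $S=(\sigma+\tilde\sigma)/2$ [15]. This gives an Ising ferromagnet with couplings $\beta J_{ij}/4$ between sites and $(\beta D+\ln2)/2$ within a site. The FKG and Griffiths inequalities and the random-cluster (FK) representation [17] therefore apply.

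Call $T$ *regular* if the zero-field free energy is differentiable at $T$. By convexity, at most countably many temperatures are not regular. At a regular temperature the free and plus states have the same even correlations, and the free and wired FK measures coincide [16,17]. The torus measures then converge to $\mu^0=(\mu^++\mu^-)/2$.

Take a ferromagnet with nonnegative fields. Let primes denote a model obtained by multiplying its couplings $K_{ij}$ by signs $\theta_{ij}$ and reversing some fields. The Ginibre–Lebowitz inequality [16] gives
$$\frac{\partial}{\partial K_{ij}}\ln\frac Z{Z'}\ \ge\ \langle\sigma_i\rangle\langle\sigma_j\rangle\,|\chi_i-\theta_{ij}\chi_j|,\qquad \chi_i=\frac{\langle\sigma_i\rangle'}{\langle\sigma_i\rangle}.\tag{3}$$
It also shows that $Z'/Z$ decreases when couplings or fields are strengthened.

As in [13], we integrate (3) over an interval $[\beta',\beta]$ at fixed reduced fields. Suppose that, throughout this interval, $k$ disjoint in-plane paths have $\langle\sigma_i\rangle\ge c$ at all their sites and $\sum|\chi_i-\theta_{ij}\chi_j|\ge c$ along each. Then
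$$Z'/Z\le e^{-c'k}.\tag{4}$$

**Local magnetization.** Suppose the square of radius $k$ around $x$ is unmodified film, with any boundary condition. Then
$$\langle s_x\rangle\le M+o(1)\ \text{ if its fields are}\le b,\qquad \langle s_x\rangle\ge M-\frac C{bk}\ \text{ if its fields are}\ge b>0,\tag{5}$$
where $o(1)$ refers to $k\to\infty$, $b\downarrow0$. The first bound is monotone convergence to $\mu^+$. For the second, take a square $Q$ of half the size with minus boundary. By convexity its mean magnetization is at least $(b|Q|)^{-1}\ln[Z(b)/Z(0)]\ge M-C/(bk)$. Translates of $Q$ show that $\langle s_x\rangle$ is at least this mean.

**Line tension.** Reverse, in all layers, the bonds crossing a dual path from $p$ to $q$. Let $e^{-d(p,q)}$ be the increasing limit of $Z'/Z$ in zero-field boxes with plus boundary. This ratio is the FK probability that no open cycle contains an odd number of reversed bonds, which is a decreasing event. By FKG, $d$ satisfies the triangle inequality. Hence $\gamma(x)=\lim_k d(p,p+kx)/k$ is a seminorm with the symmetries of the square, and
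$$\gamma(q-p)\le d(p,q)\le\gamma(q-p)+o(|q-p|).$$
Lemma 2 shows that it is a norm for $T<T_c$.

Let $P(U)$ be the $\gamma$-length of the boundary of $U\subset\mathbb R^2$, and $P_B(U)$ the part inside an open set $B$. The Wulff inequality [21] states that $P(U)\ge w\sqrt{|U|}$, with equality for the convex Wulff shape $W_v$ of area $v$. This defines $w$. Put
$$\psi(v)=w\sqrt v-2Mv,\qquad v_c=\Big(\frac w{4M}\Big)^2,\qquad \Gamma=\max\psi=2Mv_c=\frac{w^2}{8M}.$$

**Dynamics.** Upward rates increase, and downward rates decrease, with the local field. For $D\ge0$, the jump $0\to\pm1$ is at least as fast as $\mp1\to\pm1$. All initial states, boundary conditions and fields can therefore be coupled monotonically, using common Poisson clocks. We use three standard facts.

- *Finite speed.* Influence travels a distance $r\ge Ct$ in time $t$ with probability at most $Ce^{-cr}$.
- *Thin regions.* A region of cut-width $k$ and volume polynomial in $k$ has mixing time at most $e^{Ck}$ [5,19].
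- *Censoring.* In a constant field, if the initial law has a decreasing density with respect to equilibrium, then omitting updates by a prescribed schedule makes the final law stochastically smaller [14]. This holds for our updates because they are monotone and reversible. Each one keeps the density decreasing and raises the law.

## 3. Results and Discussion

Throughout, $L,J_s,J_b,D$ and a regular temperature $T<T_c$ are fixed.

**Theorem 1.** *For every $h_0>0$, as $\tau\to\infty$ and uniformly in $N\ge(\ln\tau)^4$,*
$$A=(1+o(1))\,\frac{Tw^2}{2L\,\ell},\qquad \ell=\ln\big[\tau\min(\tau,N)^2\big].\tag{6}$$

**Theorem 2.** *Start from the all-minus state in the constant field $b=1/n$, with $N\ge n^3$, and fix $\varepsilon_0>0$. Uniformly as $n\to\infty$, the mean magnetization per spin satisfies:*

*(a) $m(t)\le-m^*+o(1)$ if $t\min(t,N)^2\le e^{(\Gamma-\varepsilon_0)n}$;*

*(b) $m(t)\ge m^*-o(1)$ if $t\min(t,N)^2\ge e^{(\Gamma+\varepsilon_0)n}$.*

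The loss thus decays more slowly than any power of the frequency. The amplitude and the spontaneous magnetization both drop out of (6). The surfaces enter only through $w$, which by (3) is nondecreasing in $J_s$. We have $\ell=3\ln\tau$ for $N\ge\tau$, and $\ell\sim\ln\tau$ for $N=\tau^{o(1)}$. These limits correspond to the two regimes of [4], and (6) also gives the crossover between them.

We first prove the equilibrium estimates, then Theorem 2, and finally Theorem 1.

### Comparison along a line

Let $X$ be a set of $O(n)$ columns. Call a law *tame near $X$* if, within distance $\sqrt n$ of $X$, its single-spin conditional laws lie stochastically between those of the film in the fields $\pm n^{-1/2}$.

**Lemma 1.** *Let $\nu,\nu'$ be tame near $X$. Suppose their mean column spins on $X$ are both at least $M-\delta$, or both at most $-M+\delta$. Then they can be coupled with at most $C(\delta+o(1))|X|$ expected disagreements on $X$. For every Gibbs law $\mu$ with bounded fields,*
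$$|H_X(\nu|\mu)-H_X(\nu'|\mu)|\le C(\delta^{2/3}+o(1))|X|.$$

*Proof.* Consider the plus case. By Holley's inequality, both laws are dominated by the Gibbs law of the $\sqrt n$-neighbourhood of $X$ with plus boundary and field $n^{-1/2}$. By (5), its column spins on $X$ have mean at most $M+o(1)$. Coupling both laws monotonically to it gives the first claim.

Fano's inequality then bounds the difference of the Shannon entropies, since the binary entropy of $\delta$ is $O(\delta^{2/3})$. Finally, changing one spin changes $\ln\mu_X$ by $O(1)$. ∎

### Cost of an interface

**Lemma 2.** *(a) $\gamma$ is a norm.*

*(b) Let $Q$ be a square of side $n$ with free boundary, bisected parallel to a side of unit direction $e$. Let $f=\pm\lambda/n$ on the two halves. For each $\varepsilon>0$ there is $\lambda$ such that, for all large $n$ and all $e$,*
$$Z_Q(f)/Z_Q(|f|)\le e^{-(\gamma(e)-\varepsilon)n}.$$

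*(c) For a convex body $W$ and fields $0\le b=b_n\to0$,*
$$Z^-_{nW}(b)\ge Z^+_{nW}(b)\,e^{-nP(W)-o(n)}.$$

*Proof.* (a) A horizontal reversed segment of length $k$ is crossed by $k$ vertical lattice lines. Each has $\chi=1$ at both ends, on the plus boundary, and contains one reversed bond. Apply (4) with $\beta_c<\beta'<\beta$. Thus $\gamma\ne0$, and symmetry makes it a norm.

(b) Arguing by contradiction, it suffices to treat sequences with $\lambda\to\infty$ and $\lambda\le\sqrt n$. Flip the spins of the negative half. The field becomes uniform, and the bonds along the bisector are reversed. Restore those within $\delta n$ of $\partial Q$, at a cost $e^{C\delta n}$. Let $X$ be a circuit at distance $\delta n/2$ from $\partial Q$.

Given the spins on $X$, let $I'$ and $I$ be the interior weights with and without the reversed segment. Let $O^0$ and $O^+$ be the exterior weights with free and plus boundary. The laws $\nu\propto I'O^0$ and $\nu'\propto IO^+$ satisfy Lemma 1 with deficit $o(1)$, by (5). Hence $H_X(\nu|\nu')=o(n)$. The Cauchy–Schwarz and Jensen inequalities give
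$$\frac{\sum I'O^+\,\sum IO^0}{\sum I'O^0\,\sum IO^+}\ge\Big(\sum\sqrt{\nu\nu'}\Big)^2\ge e^{-H_X(\nu|\nu')}.$$
So the free ratio is at most $e^{o(n)}$ times the plus ratio. By (3), the latter is at most $e^{-d(p,q)}$, where $p,q$ are the ends of the segment. Let $\delta\to0$.

(c) Fix $k'\gg k\gg1$. In $Z^+(b)$, reverse the bonds along a dual loop at distance about $2k'$ inside the boundary. Flipping the enclosed spins shows that $Z'=Z^+(-b)e^{O(bn)}=Z^-(b)e^{o(n)}$.

Cut the loop into arcs of length about $k$, and represent the field by FK bonds to the wired boundary. By FKG, $Z'/Z^+(b)$ is at least the product of the ratios for the separate arcs. By (3), each ratio is at least its value in a plus box of radius $k'$. That value tends to $e^{-d}$ as $n\to\infty$ and then $k'\to\infty$. The distances $d$ sum to at most $n(P(W)+o_k(1))$. ∎

### Large deviations of the magnetization profile

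**Lemma 3.** *Let $E$ be a local event invariant under spin reversal, and let $\varepsilon>0$. Any $j$ sufficiently separated translates of $E$ occur together with $\mu^0$-probability at most $(\mu^+(E)+\varepsilon)^j$. The required separation does not depend on $j$.*

*Proof.* The infinite FK cluster is unique [17]. So, in a large box around the support of $E$, with probability at least $1-\varepsilon/2$ at most one cluster of the box joins the support to the boundary. In that case let $g$ be the conditional probability of $E$ given the bonds. Otherwise let $g=1$. Then $g$ is local and has mean at most $\mu^+(E)+\varepsilon/2$.

Given the bonds, translates in the first case are independent, because reversal invariance makes the sign of the escaping cluster irrelevant. The joint probability is therefore at most the mean of the product of the $g$'s. Since the free and wired measures coincide, conditioning on distant bonds changes the mean of $g$ by at most $\varepsilon/2$. ∎

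Define the profile and the *plus area* of a region $F$ by
$$u_n(y)=\frac{s_{\lfloor ny\rfloor}+M}{2M},\qquad V(F)=\frac1{n^2}\sum_{x\in F}\frac{s_x+M}{2M}.$$
On a fixed open square $B$, the profiles lie in a weakly compact set. Put $\mathcal I(u)=P_B(U)$ if $u=1_U$, and $\mathcal I(u)=\infty$ otherwise. This function has compact sublevel sets [21].

**Proposition 1.** *For every weakly closed set $\mathcal F$,*
$$\limsup_n n^{-1}\ln\mu^0(u_n\in\mathcal F)\le-\inf_{\mathcal F}\mathcal I.$$
*The same holds for $\mu^-\le2\mu^0$.*

*Proof. Step 1: a Peierls bound.* Tile the plane by squares of side $a$, and put a square *seed* of side $r$ at the centre of each. Label a seed $\pm1$ if its mean column spin is within $\eta$ of $\pm M$, and $0$ otherwise. A pair of adjacent seeds is *bad* unless they have the same nonzero label. We claim that, for any $\varepsilon>0$, the parameters can be chosen so that
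$$\mu^0(j\text{ given pairs are bad})\le\varepsilon^j,\qquad \mu^+(\text{label}\ne1)\le\varepsilon.\tag{7}$$

First consider labels $(+,-)$ on a domino of two tiles. Reflect this event through lines of sites into all $\mathcal N$ dominoes of a large torus. Let $f=\pm\lambda/r$ on the seeds, according to the resulting pattern. By Chebyshev's inequality and (5), for large $r$ the pattern has probability at most
$$e^{-2\lambda r(M-\eta)\mathcal N}\frac{Z(f)}{Z(0)}\le e^{4\lambda\eta r\mathcal N}\frac{Z(f)}{Z(|f|)}.$$

Fix a regular $\beta'\in(\beta_c,\beta)$, and then a large $\lambda$. By (5), throughout $[\beta',\beta]$, each column in the central half of a plus seed contains a site with $\langle\sigma_i\rangle_f\ge c$. Its mirror image in the minus seed has the opposite value. Moreover, every site $j$ of the domino has
$$\langle\sigma_j\rangle_{|f|}\ge\langle\sigma_j\sigma_i\rangle_{|f|}\langle\sigma_i\rangle_{|f|}\ge c'.$$
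Here we used Griffiths' inequalities and the long-range order of the free state at $\beta'$.

Applying (4) to $r/2$ rows in each domino gives $Z(f)/Z(|f|)\le e^{-c_0r\mathcal N}$, with $c_0$ independent of $r,a,\eta$. Choose $\eta<\min(M,c_0/8\lambda)$. By the chessboard estimate [20], any $j$ dominoes of one tiling have opposite labels with probability at most $(2e^{-c_0r/2})^j$.

Now take $r$ large, and then $a$ large enough that Lemma 3 controls the zero labels. Among $j$ bad pairs there are either $j/8$ zero seeds, or $j/8$ opposite pairs in one of four domino tilings. A union bound gives (7).

*Step 2: the possible profiles.* Suppose that, for some finite $I_0$, every neighbourhood of $u$ has probability at least $e^{-I_0n}$ for infinitely many $n$. We show that $\mathcal I(u)<\infty$. Fix $\delta>0$ and take $\varepsilon\ll\delta$ in (7). Decompose the boundary of the plus tiles into edge-disjoint simple contours $g$. For $F\ge0$, (7) gives
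$$\mu^0\big(e^{\sum_{g\text{ present}}F(g)}\big)\le\exp\sum_g(e^{F(g)}-1)\varepsilon^{|g|}.$$
Call $g$ short if $|g|\le\sqrt n$, and long otherwise. Let $Q\subset B$ be a fixed square.

- Take $F=|g|$ on long contours meeting $nB$. Their total length is at most $(I_0+1)n$, except with probability $2e^{-(I_0+1)n}$.
- On short contours, take $F$ to be $n^{-1/2}$ times the number of enclosed tiles in $nQ$, so that $F\le|g|$. They enclose at most a fraction $\delta$ of $nQ$, except with probability $e^{-cn^{3/2}}$.
- In a fixed large block of tiles, consider the event that the fraction of zero labels exceeds $\delta$, or that the mean column spin differs from $M$ times the mean label by more than $\delta$. It is reversal invariant, and by ergodicity it has arbitrarily small $\mu^+$-probability. Apply Lemma 3 and Chernoff's bound to finitely many separated families of blocks. The event occurs in at most a fraction $\delta$ of the blocks of $nQ$, except with probability $e^{-cn^2}$.

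Erase the short contours. The remaining plus set has bounded rescaled perimeter. By compactness and a diagonal argument over rational squares $Q$, there is a set $U$ of finite perimeter with $|u-1_U|\le C\delta$ almost everywhere. For small $\delta$ this set does not depend on $\delta$, so $u=1_U$.

*Step 3: the sharp cost.* Given $\varepsilon$, take $\lambda$ from Lemma 2(b) and put $\eta=\varepsilon/\lambda$. De Giorgi's structure theorem and the Vitali covering theorem [21] give finitely many disjoint squares $Q_i\subset B$, with sides $r_i$ and directions $e_i$, such that:

- $U\cap Q_i$ differs from a half of $Q_i$ by area at most $\eta r_i^2$;
- $|\sum r_i\gamma(e_i)-P_B(U)|\le\varepsilon$.

Put $f=\pm\lambda/(r_in)$ on the halves of $nQ_i$. On a small neighbourhood of $1_U$ we have $\sum f_xs_x\ge\lambda n(M-C\eta)\sum r_i$. By (5),
$$Z(|f|)/Z(0)\le\exp\Big[\lambda n(M+o(1))\sum r_i\Big].$$
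Deleting the bonds that leave the squares increases $Z(f)/Z(|f|)$, so Lemma 2(b) bounds this ratio. By Chebyshev's inequality, the neighbourhood has probability at most $e^{-n(P_B(U)-C_U\varepsilon)}$. A finite cover of $\mathcal F$ completes the proof. ∎

We next apply this to Wulff boxes. Let $\mu_v$ be the Gibbs law in $\Lambda_v=nW_v$, or a translate, with minus boundary and field $1/n$. Let $Z_v$ be the mean of $e^{2MnV(\Lambda_v)}$ under the corresponding zero-field law. For a macroscopic Wulff shape $F\subset\Lambda_v$ and $0\le y\le v$,
$$e^{-n\psi(v)-o(n)}\le Z_v\le e^{-n\min(0,\psi(v))+o(n)},\qquad Z_v\,\mu_v(V(F)\ge y)\le e^{-n\min(\psi(y),\psi(v))+o(n)}.\tag{8}$$

The lower bound follows from Lemma 2(c) and Jensen's inequality $Z^+_\Lambda(b)\ge Z^\pm_\Lambda(0)e^{bM|\Lambda|}$.

For the upper bounds, take $B$ containing the closure of $W_v$, and condition $\mu^-$ on the likely event $|V(nB\setminus\Lambda_v)|\le\delta$. The result dominates the zero-field law in $\Lambda_v$. Apply Proposition 1 and the Wulff inequality, and let $\delta\to0$. The zero-field probability of $V(F)\ge y$ is then at most $e^{-nw\sqrt y+o(n)}$, and values of $V(\Lambda_v)$ exceeding $v$ by a fixed amount are superexponentially unlikely. Now split according to the value of $V(\Lambda_v)$ and use the concavity of $\psi$.

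If $v>4v_c$, then $\psi(y)>\psi(v)$ for all $0\le y<v$, so $V(\Lambda_v)\to v$ in probability. With (5), this gives
$$\mu_v(s_x)\to M\quad\text{uniformly for }x/n\text{ in compact subsets of the interior of }W_v.\tag{9}$$
Indeed, (9) follows first for averages over small discs. It then follows pointwise by comparison with translates of a slightly smaller shape. By Proposition 1, the profile also tends weakly to $1$ in probability.

### Survival of the metastable phase

*Proof of Theorem 2(a).* By finite speed, we may reduce $N$ to at most $\max(Ct,n^3)$. Fix $v<v_c$ and a large $\rho$. Tile the torus by rectangles with sides $\rho n+O(1)$, and call each $2\times2$ union of tiles a *window*. Let $\mu_*$ be the Gibbs law in the field $1/n$, reweighted by $e^{-n\Phi}$, where
$$\Phi=\kappa\sum_{\text{windows }F}(V(F)-v)_+.$$
One spin changes $n\Phi$ by $O(1/n)$, so $\mu_*$ is tame.

*Step 1.* For large $\kappa$, every window satisfies
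$$\mu_*(V(F)>v_c)\le e^{-2\Gamma n}.\tag{10}$$
To see this, condition on the exterior of $F$. Before reweighting, the law in $F$ has density between $e^{\pm C_\rho n}$ relative to $\mu^-$. Under $\mu^-$, all four tiles have $|V|\le\delta$ with high probability, and $V\le-\delta$ is superexponentially unlikely. Outside the latter event, $V(F)>v_c$ raises $\Phi$ by at least $\kappa(v_c-v-C\delta)$ over its values on the former. This proves (10).

*Step 2.* For a window $F_0$ and the event $E=\{V(F_0)\ge v-1/n\}$, we claim that
$$\mu_*(E)\le\exp\big[-n(2Mv-C\rho^{-1/3}-o(1))\big],\tag{11}$$
with $C$ independent of $\rho$ and $\kappa$. We may assume $\mu_*(E)\ge e^{-\Gamma n}$. Let $\nu=\mu_*(\cdot\,|E)$.

On the square of side $10\rho n$ centred on $F_0$, the density of $\nu$ relative to $\mu^-$ is at most $e^{O(n)}$. By Proposition 1, along a subsequence the profile converges in law to $1_U$, for a random set $U$ of finite perimeter. This set has area at least $v$ in $F_0$. By (10), it has area at most $v_c$ in every window, so its total area is bounded independently of $\rho$.

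Among the concentric square collars of unit width with radii between $2\rho$ and $3\rho$, one therefore has expected plus area at most $C/\rho$. Its outer half contains a square lattice circuit $X$ with mean column spin at most $-M+C/\rho^2$. Along a further subsequence, the rescaled interior of $X$ converges to a square $B$. By Lemma 1,
$$H_X(\nu|\mu^-)\le Cn\rho^{-1/3},$$
and $\nu$ and $\mu^-$ can be coupled with at most $Cn/\rho$ expected disagreements on $X$.

Let $\xi$ denote the spins on and outside $X$. Let $\mu^\xi$ be the zero-field conditional law inside $X$, and $V$ the plus area there. Put $\mathcal Z(\xi)=\mu^\xi(e^{n(2MV-\Phi)})$. The chain rule gives
$$-\ln\mu_*(E)=H(\nu|\mu_*)\ge \mathbb E_\nu H(\nu^\xi|\mu^\xi)-2Mn\,\mathbb E_\nu V+\mathbb E_\nu[n\Phi+\ln\mathcal Z].\tag{12}$$

The first term is at least $H_{X\cup\,\mathrm{int}X}(\nu|\mu^-)-H_X(\nu|\mu^-)$. For bounded continuous $G\le\mathcal I$, Proposition 1 gives $\mu^-(e^{nG})\le e^{o(n)}$. Apply the entropy variational inequality and let $G\uparrow\mathcal I$. The first term is then at least $n[\mathbb EP_B(U)-C\rho^{-1/3}-o(1)]$.

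For the last term, let $\mathcal G$ be the event that the part of each tile inside $X$ has $|V|\le\delta_n$. Choose $\delta_n\to0$ so slowly that $\mu^-(\mathcal G)\to1$. Let $\Phi_0(\xi)$ be the value of $\Phi$ when all these plus areas are set to zero. Then
$$\ln\mathcal Z\ge\ln\mu^\xi(\mathcal G)-n\Phi_0-o(n).$$
Since limiting profiles are nonnegative, $\mathbb E_\nu\Phi\ge\mathbb E_\nu\Phi_0-o(1)$. The function $\ln\mu^\xi(\mathcal G)$ changes by $O(1)$ per spin of $X$ and tends to zero in $\mu^-$-probability. Its $\mu^-$-mean is therefore $o(n)$, and by the coupling its $\nu$-mean is at least $-Cn/\rho-o(n)$. So (12) is at least
$$n\big[\mathbb E\big(P_B(U)-2M|U\cap B|\big)-C\rho^{-1/3}-o(1)\big].$$

Cut $U$ along a suitable square in the inner half of the collar, and call the inner part $U'$. The lost area and the added perimeter both have mean $O(1/\rho)$. Next cut $U'$ along a square grid of mesh $\rho$. For a suitable shift, this adds perimeter at most $C|U'|/\rho$. Each piece lies in a window, so it has area $y\le v_c$ and perimeter at least $w\sqrt y\ge4My$. Consequently
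$$P(U')-2M|U'|\ge(2M-C/\rho)|U'|\ge(2M-C/\rho)v.$$
This proves (11).

*Step 3.* Start the true dynamics, and the Metropolis chain for $\mu_*$, from the same sample of $\mu_*$. They coincide until some window has $V\ge v-1/n$. The second chain is stationary. By (11), the probability that this happens by time $t$ is at most
$$C(1+t)N^2e^{-n(2Mv-C\rho^{-1/3}-o(1))}.$$
This tends to zero if $v$ is close to $v_c$ and $\rho$ is large. While it has not happened, the magnetization is at most $-m^*+C/\rho^2$. The process started from all minus lies lower, and $\rho$ is arbitrary. ∎

### Nucleation and growth

*Proof of Theorem 2(b).* Measure distances in the norm whose balls are Wulff shapes. Let $v^\circ=5v_c$. Place *cells*, which are translates of $\Lambda_{v^\circ}$, on a square lattice whose plaquette centres are four cell radii from their corners. By symmetry and convexity, $\|(3,1)\|\ge\|(2,2)\|$, so all other cell centres are at least eight radii away.

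The Wulff shape $\Omega$ of six radii around a plaquette centre thus contains four cells and meets no other. Let $\pi$ and $\pi^\circ$ be the Gibbs laws of $\Omega$ and of a cell, with minus boundary and field $1/n$. Cell configurations are extended by minus spins. Fix a small $\varepsilon>0$.

*Step 1: an outward sweep.* Choose strictly nested homothetic shapes $\Lambda_v$, $0\le v\le36v^\circ$, which include a given cell and $\Omega$. Choose $0=y_0<\dots<y_K=36v^\circ$ with small steps in $\sqrt{y_k}$. Take $v_k$ slightly above $y_k$ for $k<K$, and $v_K=y_K$. Put $F_k=\Lambda_{y_k}$, with $F_0=\emptyset$.

For $k=1,\dots,K$, equilibrate the annulus $\Lambda_{v_k}\setminus F_{k-1}$ while freezing everything else. If the steps are small enough, the cut-width bound lets us do this in time $t_0=e^{\varepsilon n}$, with error at most $e^{-n^2}$.

Let $\nu^\zeta$ be the final law from the initial state $\zeta$. Let $\mu_v^\zeta$ be the Gibbs law in $\Lambda_v$ with exterior $\zeta$. The spins in $F_k$ are final after step $k$, so the chain rule gives
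$$H(\pi|\nu^\zeta)=\sum_{k<K}\big[H_{F_k}(\pi|\mu^\zeta_{v_k})-H_{F_{k-1}}(\pi|\mu^\zeta_{v_k})\big].\tag{13}$$

Suppose first that $\zeta$ is minus outside $\Lambda_v$, where $v=v_k$. Let $\tilde\mu$ be the Gibbs law in $\Lambda_v$ with minus boundary and field $\tilde b=\lambda_n/n$. Choose $\lambda_n\to\infty$ so slowly that (5) gives $\tilde\mu(s_x)\le M+o(1/\lambda_n)$. Let $X$ be the inner boundary of $F_k$. By (5) and (9), Lemma 1 applies to $\pi$ and $\tilde\mu$ on $X$. With the Markov property, this yields
$$H_{F_k}(\pi|\mu_v)=H_X(\pi|\mu_v)\le H(\tilde\mu|\mu_v)+o(n).$$
By Lemma 2(c) and Jensen's inequality,
$$H(\tilde\mu|\mu_v)=(\tilde b-\tfrac1n)\sum_x\tilde\mu(s_x)-\ln\frac{Z^-(\tilde b)}{Z^-(1/n)}\le\ln Z_v+n\psi(v)+o(n).$$
On the other hand, $V(F_{k-1})\to y_{k-1}$ under $\pi$, so (8) implies
$$H_{F_{k-1}}(\pi|\mu_v)\ge\ln Z_v+n\min(\psi(y_{k-1}),\psi(v))-o(n).$$
The $k$th term of (13) is thus at most $n(\psi(v_k)-\psi(y_{k-1}))_++o(n)$. The total rise of $\psi$ is $\Gamma$. For $v_k$ close enough to $y_k$, we obtain
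$$H(\pi|\nu^-)\le(\Gamma+\varepsilon)n.\tag{14}$$

Now let $\zeta\sim\pi^\circ$. The terms with $v_k\ge v^\circ$ are $o(n)$ by the same bound, because $\psi$ is decreasing there. For $v_k<v^\circ$, drop the subtracted entropy. The mean of the remaining term is $H_X(\hat\pi|\pi^\circ)$, where $X$ consists of the inner boundary of $F_k$ and the outer boundary of $\Lambda_{v_k}$. Here $\hat\pi$ uses independent samples of $\pi$ inside, and of $\pi^\circ$ outside, a curve midway between them. By (9) and Lemma 1, this too is $o(n)$. Hence
$$\mathbb E_{\zeta\sim\pi^\circ}H(\pi|\nu^\zeta)=o(n).\tag{15}$$

*Step 2: hitting probabilities.* Let $E'$ be increasing, with $\pi(E')\ge1-\varepsilon$. Let $q(\zeta)$ be the probability that the dynamics in $\Omega$, started at $\zeta$, is in $E'$ at time $t_0$. Every law $\nu$ satisfies
$$\nu(E')\ge\exp\big[-(H(\pi|\nu)+\ln2)/\pi(E')\big].$$
By censoring and (14), $q(-)\ge e^{-(\Gamma+C\varepsilon)n}$.

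By (15), $\nu^\zeta(E')\ge e^{-o(n)}$ outside a set of $\pi^\circ$-measure $o(1)$. The set $\mathcal D=\{q<e^{-\varepsilon n}\}$ is decreasing, so censoring applies to $\pi^\circ(\cdot\,|\mathcal D)$. If $\mathcal D$ had more than twice the exceptional measure, the mean of $q$ on it would be at least $e^{-o(n)}$, a contradiction. Thus $\pi^\circ(\mathcal D)=o(1)$, uniformly in $E'$.

Started from $\pi^\circ$, the dynamics in $\Omega$ dominates the stationary dynamics of the cell. With probability $1-o(1)$, the latter is outside $\mathcal D$ at half or more of the times $jt_0$, $j<e^{2\varepsilon n}$. Each such time gives a conditional chance of at least $e^{-\varepsilon n}$ of reaching $E'$. So $E'$ is hit by time $e^{3\varepsilon n}$ with probability $1-o(1)$.

Define a *run* as the dynamics in $\Omega$ for an independent uniform time in $[0,e^{4\varepsilon n}]$. Let $E$ be increasing, with $\pi(E)\ge1-\varepsilon^2$. Let $g$ be the probability of ending in $E$, as a function of the initial state. Then $E'=\{g\ge1-\varepsilon\}$ is increasing, and $\pi(E')\ge1-\varepsilon$ by stationarity. The strong Markov property gives, uniformly in $E$,
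$$g(-)\ge p:=e^{-(\Gamma+C'\varepsilon)n},\qquad \pi^\circ(g\ge1-2\varepsilon)=1-o(1).\tag{16}$$

*Step 3: spreading.* Since $m(t)$ increases with $t$, we may assume $t\le e^{(\Gamma+\varepsilon_0)n}$. Perform $\mathcal J=\lfloor te^{-5\varepsilon n}\rfloor$ rounds inside a square of side $N/2$. In each round, group the cells into $2\times2$ blocks, shifting the grouping diagonally from one round to the next. Make one run in each corresponding $\Omega$. A bounded number of shifts keeps simultaneous runs disjoint. Spins outside the cells are reset to minus between runs. By censoring and then monotonicity, the resulting process lies below the true one.

Define increasing sets of *good* cell states backwards in time. After the last round, good means $V\ge(1-\varepsilon)v^\circ$. For an earlier stage, let $E$ be the event that all four cells are good after the next run, and call $\zeta$ good if $g(\zeta)\ge1-2\varepsilon$. Since $\pi$ dominates $\pi^\circ$, induction using (16) shows that every good set has $\pi^\circ$-measure at least $1-\varepsilon^2/4$.

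Given the past, the runs of one round are independent. Each makes its four cells good with probability at least $p$, and with probability at least $1-2\varepsilon$ if one of them was already good. The successful runs therefore dominate the sites reached in $(2+1)$-dimensional oriented site percolation of density $1-2\varepsilon$, from independent sources of density $p$.

Fix a central site in the last round. Consider the sites in the first half of the rounds within lateral distance $c\min(\mathcal J,N/n)$ of it. Each is joined to it with probability $1-o_\varepsilon(1)$. To see this, prescribe the path of one lateral coordinate. What remains is planar oriented percolation in a strip much wider than $\ln\mathcal J$, where the usual contour argument applies [25].

By Markov's inequality, with probability $1-o_\varepsilon(1)$ at least half of these sites are joined to it. Their number is at least
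$$c\,\mathcal J\min(\mathcal J,N/n)^2\ge e^{(\Gamma+\varepsilon_0-16\varepsilon)n}\gg1/p$$
for small $\varepsilon$, so with high probability one of them is a source. The final cells are thus good with probability $1-o_\varepsilon(1)$. Translation invariance and $\varepsilon\to0$ give the claim. ∎

### The hysteresis loop

It remains to show that the film forgets the previous half-cycle and that the tails of the loop are negligible. For this we need mixing in a nonzero field, which is known on $\mathbb Z^d$ [23,24]. We include a proof for films.

**Lemma 4.** *(a) In a square of radius $r$, the central magnetizations with plus and minus boundary differ by at most $Ce^{-cr}$, uniformly for $|b|$ in a compact subset of $(0,\infty)$.*

*(b) On a large torus, suppose the field stays close enough to a fixed nonzero value for a time $t$. Then the coupled processes from all initial states agree at a given site, except with probability $Ce^{-ct}$.*

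*Proof.* (a) Let $b>0$. For nonnegative boundary fields, the switching lemma [22] bounds $\langle\sigma_i;\sigma_j\rangle$ by the probability that a double random current joining $i$ to $j$ does not join them to the ghost vertex. Condition on the lattice currents, which fix the parities of the ghost currents. Each site on a connecting path then independently has zero ghost current with probability at most $1/\cosh(b/2)$. So truncated correlations decay exponentially. Integrating over the boundary field shows that plus and free boundaries differ by at most $Ce^{-cr}$.

With minus boundary, the FK boundary cluster $\mathcal C$ has weight $e^{-b|\mathcal C|/2}$, and any other cluster $\mathcal C'$ has weight $2\cosh(b|\mathcal C'|/2)$. Let $z_k$ count the sites of $\mathcal C$ within radius $k$. Closing the bonds at its sites of radius $k+1$ detaches all of them. Comparing weights and counting preimages gives
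$$\mathbb P(z_k=z,\ z_{k+1}-z_k=j)\le(Cr)^je^{-bz}.$$
If $\mathcal C$ reaches radius $r/2$, then $z_{3r/4}\ge r/4$. Since $z_r\le Cr^2$, some $k\ge3r/4$ has $z_{k+1}-z_k\le z_k/\sqrt r$. This has probability at most $Ce^{-cr}$. Otherwise, by Griffiths' inequality, the conditional central magnetization is at least that of the free square of radius $r/2$.

(b) We follow [24]. In the infinite film at constant field, let $q(t)$ be the largest probability that the two extreme processes disagree at a given site. By (a), $q(t)\to0$. If they agree on a square of radius $r$ at time $t$, they subsequently lie between the plus- and minus-boundary dynamics started there from the stationary process. Hence
$$q(2t)\le Cr^2q(t)^2+Ce^{-cr}.$$
Taking $r=C\ln(1/q(t))$ gives $q(2t)\le q(t)^{3/2}$ for large $t$. So $q$ decays faster than any power.

A disagreement at time $t+t_1$ requires one at time $t$, a chain of clock rings from it, and a disagreement of the extreme processes restarted at time $t$. Thus
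$$q(t+t_1)\le q(t)\big[Ct_1^2q(t_1)+Ce^{-ct_1}\big].$$
Fix $t_1$ so that the bracket is below $1/4$. It stays below $1/2$ on large tori and under small time-dependent changes of the field. Iterate. ∎

*Proof of Theorem 1.* Put $h_c=T\Gamma/\ell$, and fix $\varepsilon>0$.

The field spends a time $c\tau$ near $-h_0$. By Lemma 4(b) and finite speed, we may therefore start the rising branch from all minus, with error $o(1)$. Comparison with the constant field $(1-\varepsilon)h_c$ and Theorem 2(a) give
$$m_\uparrow(h)\le-m^*+o(1)\qquad\text{for }h\le(1-\varepsilon)h_c.$$
Before reaching $(1+\varepsilon)h_c$, the field exceeds $(1+\varepsilon/2)h_c$ for a time $\tau^{1-o(1)}$. Theorem 2(b) then gives
$$m_\uparrow(h)\ge m^*-o(1)\qquad\text{for }h\ge(1+\varepsilon)h_c.$$

Next take $\Lambda=kW_1$ with $k=c\ln\tau$, where $c$ is so small that $\Lambda$ mixes in time $\tau^{1/4}$. Over a time $\sqrt\tau$, the field changes by $O(\tau^{-1/2})$. By monotonicity and translation invariance, both branches satisfy
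$$\langle s_x\rangle^-_{\Lambda,b}-\tau^{-1/4}\le Lm\le\langle s_x\rangle^+_{\Lambda,b}+\tau^{-1/4}\qquad\text{for every }x\in\Lambda.\tag{17}$$
Fix $K$ with $K^2>4v_c$ and $K/k>2\beta h_c$. For $|b|\le K/k$, (5) and (17) give $|m|\le m^*+o(1)$. Letting $\varepsilon\to0$, we see that this range contributes $4m^*h_c+o(1/k)$ to (2).

For the tails, let $G(b)=\ln[Z^+_\Lambda(b)/Z^-_\Lambda(b)]$. Averaging (17) over $x$ gives
$$L\,|m_\downarrow-m_\uparrow|\le G'(b)/|\Lambda|+2\tau^{-1/4}.$$
By Jensen's inequality and (8), with $n=k/K$ and $v=K^2$, we have $G(K/k)\ge wk-o(k)$. By Lemma 2(c), $G(b_k)\le wk+o(k)$ for every sequence $b_k\downarrow0$. So the range $K/k\le|b|\le b_k$ contributes $o(1/k)$.

If $b_k$ decreases slowly enough, Lemma 4(a) and (17) at the centre show that $|b|\ge b_k$ also contributes $o(1/k)$. Hence
$$A\sim4m^*h_c=\frac{4M}L\cdot\frac T\ell\cdot\frac{w^2}{8M}=\frac{Tw^2}{2L\ell}.\qquad∎$$

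## 4. Conclusions

The low-frequency hysteresis loss of a Blume–Capel film below its Curie point obeys the logarithmic law (6), for every fixed thickness and every positive surface coupling. Its coefficient is set by the equilibrium line tension. Theorem 2 extends the Schonmann–Shlosman lifetime to non-planar spin-1 films and gives its dependence on the lateral size. The power law of [1], observed for $N=70$ and $\tau\le10^3$, therefore cannot be the limiting law of a large film at these temperatures. This agrees with the account of effective exponents in [4].

The theorems are asymptotic and give no rate of convergence. They concern continuous-time updating and do not address $T\ge T_c$. They also exclude temperatures with a latent heat. Raoufi's theorem [18] shows that there are none for $L\le2$. We expect the same for thicker films but have not proved it.
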